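# Nonlinearly Stable High-Order Methods with an $h/p$ Time Step on Unstructured Meshes

Claude

*Autonomous unpublished manuscript*

## Abstract

Discontinuous Galerkin (DG) and flux reconstruction (FR) methods of degree $p$ resolve wavenumbers of size $p/h$, yet their spatial operators have norm of size $p^2/h$, which forces small explicit time steps. Proven remedies have been confined to linear problems on structured meshes. This paper removes the extra factor of $p$ for nonlinear systems with a uniformly convex entropy, on arbitrary shape-regular simplicial meshes of a periodic domain, in any dimension. As in nonlinearly stable FR, a filter $(M+K)^{-1}$ acts on the whole residual, but here it is built on vertex patches. The schemes are explicit, conservative and entropy stable, and their right-hand side has Lipschitz constant $O(p/h)$. They converge with order $p+\frac12$ under mesh refinement, and exponentially in $p$ for analytic solutions. Lastly, it is shown that at an inflow boundary every stable linear semi-discretization with such accuracy has norm at least $cp^2/h$.

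## 1. Introduction

High-order methods reach a given accuracy for wave-dominated problems with few unknowns, and their local structure suits explicit time stepping. This advantage erodes as the degree grows. A polynomial of degree $p$ can vary on the scale $h/p^2$ near the boundary of an element, so the spatial operator is $p$ times stiffer than the waves it resolves [1]. Appelö *et al*. [2] identify this as the primary reason why very high degrees are seldom used.

Several remedies have been proposed. Warburton and Hagstrom [3] filtered DG through a co-volume mesh. Reyna and Li [4] proved that the central DG operator of Liu *et al*. [5] grows only linearly in $p$ for linear advection. Appelö *et al*. [2] proved an $O(p/h)$ bound for a staggered DG method for the wave equation on uniform periodic one-dimensional grids, and used local time stepping at boundaries. Hermite methods [6] also avoid the stiffness on structured grids, while Ricardo and Duru [7] obtain a degree-independent time step for transport through local implicit solves. To our knowledge, no $O(p/h)$ bound is known for a stable explicit scheme of DG accuracy on general unstructured meshes, or in combination with an entropy inequality.

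FR schemes [8] enlarge the time step in another way. Their energy stable (ESFR) members [9] are DG schemes whose mass matrix $M$ is replaced by $M+K$ [10]. Cicchino, Nadarajah and Del Rey Fernández [11] observed that nonlinear stability survives this replacement if the flux is split within the stiffness operator and $(M+K)^{-1}$ is applied to all terms. The stability proof then does not involve $K$, which is free to serve another purpose.

In this paper we use that freedom to remove the factor $p$. Each vertex carries one polynomial on its patch, and $K$ measures the disagreement between overlapping polynomials. The main tool is an inverse inequality that is linear in $p$ on every shape-regular patch, convex or not (Lemma 3.1). Section 3 proves conservation, entropy stability and the $h/p$ time step, and gives a split form for inexact cubature. Section 4 proves error estimates for nonlinear systems with constants independent of $p$. Section 5 proves that the $p^2$ growth cannot be removed at an inflow boundary.

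Several ingredients are borrowed. The approximation space is that of the partition of unity method [12], and the block diagonal matrix $M+K$ is Schweitzer's variational lumping [13]. Diening, Storn and Tscherpel [14] use the same weighted projections with piecewise polynomials. The entropy projection follows Chan [15], and the dissipation is modelled on central DG [5]. The error analysis uses relative entropy [16]; estimates for entropy stable schemes of fixed degree appear in [17,18]. The paper is analytical and reports no computations.

## 2. Preliminaries

### 2.1 Conservation Law and Mesh

Consider the system

$$\partial_t u+\sum_{j=1}^d\partial_j f_j(u)=0,\qquad x\in\Omega=\mathbb R^d/\mathbb Z^d,\quad u\in\mathbb R^N,\tag{1}$$

with entropy $\eta$ and entropy variables $v=\eta'(u)$. The fluxes $\tilde f_j(v)=f_j(u(v))$ are gradients of potentials $\psi_j(v)$, so the Jacobians $\tilde f_j'$ are symmetric. We assume that $\eta\in C^3$, $\tilde f_j\in C^2$, and

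$$0<\mu_-I\le\eta''\le\mu_+I,\qquad \eta''',\ \tilde f_j',\ \tilde f_j''\ \text{ are bounded}.\tag{2}$$

**Remark 2.1.** Eq. (2) is used only on segments joining states that occur in the proofs. For Burgers' equation or the Euler equations, the results therefore hold as long as the conservative and entropy variables stay in fixed compact convex sets of admissible states. We do not prove that they stay there.

Let $\Omega$ carry a conforming mesh of simplices $T$ with diameters $h_T\in[h_{\min},h]$, where $h\le1/8$. A vertex $z$ has hat function $\varphi_z$ and patch $\omega_z=\operatorname{supp}\varphi_z$, which we regard as a subset of $\mathbb R^d$. Let $h_z$ be the largest diameter of a simplex containing $z$. Our only regularity assumption is that each such simplex has inradius at least $r_z=h_z/\kappa$, for a fixed $\kappa$. The mesh may thus be graded. Since altitudes are at least twice the inradius,

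$$|\nabla\varphi_z|\le 1/(2r_z).\tag{3}$$

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2(\Omega)$ product and norm, and $\mathbb P_p$ for the polynomials of total degree at most $p$, with $p\ge1$. Constants $C$ never depend on $p$ or on the mesh size.

### 2.2 Corresponding ESFR Scheme

The schemes of [11] have the form

$$(M+K)\frac{dU}{dt}=\text{(volume terms)}+\text{(surface terms)},\tag{4}$$

where $K\ge0$ penalizes the $p$-th derivative on each element. Testing with $U$ gives the same right-hand side for every $K$.

An element-local $K$ of this kind cannot reduce the norm below order $p^2/h$. Consider $u_t+u_x=0$ with the upwind flux. On one element of length $h$, choose $u\in\mathbb P_{p-1}$ whose outflow value has square $(p^2/h)\|u\|^2$, and set $u=0$ elsewhere. Then $K$ vanishes on $u$, and the upwind dissipation is at least $p^2\|u\|^2/(2h)$. The operator therefore has norm at least $p^2/(2h)$ with respect to $M+K$. This leads us to overlapping supports.

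## 3. Vertex-Patch Filtered Schemes

### 3.1 Proposed Norm and Scheme

The unknown is a family $U=(u_z)$ with $u_z\in\mathbb P_p^N$. Define

$$(q,w)_z=\int_{\omega_z}\varphi_z\,q\cdot w,\qquad \langle U,W\rangle=\sum_z(u_z,w_z)_z,\qquad RU=\sum_z\varphi_zu_z .$$

The corresponding norms are $\|q\|_z$ and $\|U\|$. The numerical solution is the continuous function $u_h=RU$. Let $P_z$ be the $(\cdot,\cdot)_z$-orthogonal projection onto $\mathbb P_p^N$, and put $Pw=(P_zw)$. Then $\langle Pw,W\rangle=(w,RW)$.

Since $\sum_z\varphi_z=1$, we have at every point $\sum_z\varphi_z\,u_z\cdot w_z=RU\cdot RW+k(U,W)$, where

$$k(U,W)=\sum_z\varphi_z(u_z-RU)\cdot(w_z-RW)=\frac12\sum_{z,y}\varphi_z\varphi_y(u_z-u_y)\cdot(w_z-w_y).$$

Integration gives

$$\langle U,W\rangle=\underbrace{(RU,RW)}_{M}+\underbrace{\textstyle\int_\Omega k(U,W)}_{K}.\tag{5}$$

Here $M$ is the Galerkin mass matrix and $K\ge0$. Their sum is positive definite and block diagonal, with one block per vertex. In particular, $R$ and $P$ are contractions. As $k(U,U)$ is a variance, any function $w$ satisfies

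$$k(U,U)\le\sum_z\varphi_z|u_z-w|^2.\tag{6}$$

Define the projected entropy variables $V=V(U)$ by $v_z=P_z\eta'(u_z)$, and put $v_h=RV$. The stiffness and dissipation forms are

$$S(v;w)=\sum_j(\tilde f_j(v),\partial_jw),\qquad D(V,W)=\int_\Omega\sigma\,k(V,W),\qquad \sigma|_T=\frac{\lambda p}{h_T},$$

with a fixed $\lambda\ge0$. The proposed scheme is $dU/dt=F(U)$, where

$$\langle F(U),W\rangle=S(v_h;RW)-D(V,W)\qquad\text{for all }W.\tag{7}$$

By Eq. (5), it has the form of Eq. (4). Two vertices are coupled only if they share an edge. For linear problems, one evaluation costs $O((\dim\mathbb P_p)^2)$ operations per vertex, the same order as DG with dense element matrices.

### 3.2 Inverse Inequality

**Lemma 3.1.** *For every vertex $z$ and every $q\in\mathbb P_p$,*

$$\|\nabla(\varphi_zq)\|\le6\sqrt d\,\kappa\,\frac{p+d+1}{h_z}\,\|q\|_z,\qquad \|\nabla(\varphi_zq)\|_\infty\le\frac{Cp}{h_z}\|q\|_{L^\infty(\omega_z)}.$$

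*Proof.* Write $\varphi=\varphi_z$, $r=r_z$ and $n=p+d+1$. Fix a point $y$ with $|y-z|\le r$.

We first describe $\varphi$ along rays from $y$. On a simplex $T\subset\omega_z$, the function $\varphi$ agrees with an affine function $\ell_T$, and $\ell_T(y)\in[\frac12,\frac32]$ by Eq. (3). For a unit vector $\theta$, let $\chi(t)=\varphi(y+t\theta)$. This function is continuous and piecewise affine, with $\chi(0)\ge\frac12$. Wherever $\chi>0$, apart from finitely many points,

$$(\chi/t)'=-\ell_T(y)/t^2 ,$$

where $T$ contains that part of the ray. Hence $\chi/t$ is nonincreasing, and $\chi$ is positive exactly on an interval $[0,t_\theta)$. Integrating from $t$ to $t_\theta$ and setting $\tau=t/t_\theta$ gives

$$\tfrac12(1-\tau)\le\varphi\le\tfrac32(1-\tau).\tag{8}$$

For $y=z$ we have $\varphi=1-\tau$ exactly.

The restriction $\pi(\tau)=q(y+\tau t_\theta\theta)$ has degree at most $p$, and $(x-y)\cdot\nabla q=\tau\pi'$. The Jacobi operator for the weight $\tau^{d-1}(1-\tau)$ has eigenvalues $i(i+d+1)$, $i=0,1,\dots$, so

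$$\int_0^1\tau^{d}(1-\tau)^2|\pi'|^2\,d\tau\le n^2\int_0^1\tau^{d-1}(1-\tau)|\pi|^2\,d\tau .$$

Integrate over $\theta$, using $dx=t_\theta^d\tau^{d-1}d\tau\,d\theta$, the bound $\tau^2\le\tau$, and Eq. (8). This yields

$$\|\varphi\,(x-y)\cdot\nabla q\|\le3n\|q\|_z,\qquad \|\varphi\,(x-z)\cdot\nabla q\|\le n\|q\|_z.\tag{9}$$

For $y=z+re_i$, the two directional derivatives differ by $r\partial_iq$. Thus $\|\varphi\,\partial_iq\|\le4n\|q\|_z/r$.

It remains to bound $q\nabla\varphi$. The divergence of $(x-z)\varphi q^2$ has integral zero, and $(x-z)\cdot\nabla\varphi=\varphi-1$ on $\omega_z$. Therefore

$$\|q\|_{L^2(\omega_z)}^2=(d+1)\|q\|_z^2+2\int\varphi\,q\,(x-z)\cdot\nabla q\le n\|q\|_z^2+2n\|q\|_z\|q\|_{L^2(\omega_z)}.$$

Hence $\|q\|_{L^2(\omega_z)}\le3n\|q\|_z$. With Eq. (3), we obtain $\|\nabla(\varphi q)\|\le(\frac32+4\sqrt d)\,n\|q\|_z/r$, which proves the first claim.

For the second, Bernstein's inequality $\sqrt{\tau(1-\tau)}\,|\pi'|\le p\|\pi\|_\infty$ and Eq. (8) give $\varphi|(x-y)\cdot\nabla q|\le p\|q\|_{L^\infty(\omega_z)}$. Take the same differences in $y$ and use Eq. (3). ∎

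At most $d+1$ patches overlap at almost every point, so

$$\|\nabla RW\|^2\le C\sum_z\frac{p^2}{h_z^2}\|w_z\|_z^2\le C\frac{p^2}{h_{\min}^2}\|W\|^2.\tag{10}$$

### 3.3 Discrete Conservation

In Eq. (7), take $w_z$ constant at one vertex and zero at the others. Since $\nabla\varphi_z=\sum_y(\varphi_y\nabla\varphi_z-\varphi_z\nabla\varphi_y)$, we find

$$\frac d{dt}\int\varphi_zu_z=\sum_y\int\Big[\sum_j\tilde f_j(v_h)(\varphi_y\partial_j\varphi_z-\varphi_z\partial_j\varphi_y)-\sigma\varphi_z\varphi_y(v_z-v_y)\Big].$$

Each summand is antisymmetric in $(z,y)$ and vanishes unless $z$ and $y$ share an edge. The scheme is therefore locally conservative, and $\int u_h$ is constant.

### 3.4 Discrete Entropy Stability

Let $H(U)=\sum_z\int\varphi_z\,\eta(u_z)$. Jensen's inequality gives $\int\eta(u_h)\le H(U)$. The gradient of $H$ with respect to $\langle\cdot,\cdot\rangle$ is $V(U)$, and Eq. (2) gives

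$$\langle V(U)-V(U'),U-U'\rangle\ge\mu_-\|U-U'\|^2,\qquad \|V(U)-V(U')\|\le\mu_+\|U-U'\|.\tag{11}$$

Since $v_h$ is continuous and periodic, $S(v_h;v_h)=\sum_j\int\partial_j\psi_j(v_h)=0$. Taking $W=V$ in Eq. (7) yields

$$\frac{dH}{dt}=\langle V(U),F(U)\rangle=-D(V,V)\le0.\tag{12}$$

For $\lambda=0$ the entropy is conserved.

### 3.5 Time Step Restriction

By the *linear case* we mean $f_j(u)=A_ju$ with constant symmetric matrices $A_j$, and $\eta=|u|^2/2$. We then write $F(U)=-LU$.

**Theorem 3.2.** *The map $F$ has Lipschitz constant at most $\Lambda=C_1p/h_{\min}$, where $C_1$ depends only on $d$, $\kappa$, $\lambda$ and the bounds in Eq. (2). Moreover:*

*(i) In the linear case, every three-stage third-order explicit Runge–Kutta method satisfies $\|U^{n+1}\|\le\|U^n\|$ when $\Delta t\,\Lambda\le1$.*

*(ii) Take an explicit Runge–Kutta method of order at least two, with weights $b_i\ge0$ and nodes $c_i\ge0$. Let $Y_i$ be its stages starting from $U$, and let $Z=\sum_ib_iF(Y_i)$. There is $c>0$, depending only on the method and on $\mu_\pm$, such that for $\Delta t\,\Lambda\le c$ the equation*

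$$H(U+\gamma\Delta tZ)=H(U)-\gamma\Delta t\sum_ib_i\,D\big(V(Y_i),V(Y_i)\big)$$

*has a root $\gamma\in[\mu_-/(2\mu_+),\,2\mu_+/\mu_-]$.*

The update $U\mapsto U+\gamma\Delta tZ$ is the relaxation method of [19]. Part (ii) thus gives an explicit, conservative, fully discrete entropy stable scheme whose steps $\gamma\Delta t$ have size $h_{\min}/p$.

*Proof.* Let $U,U'$ have entropy variables $V,V'$. By Eqs. (2), (6) and (10),

$$|\langle F(U)-F(U'),W\rangle|\le C\|R(V-V')\|\,\|\nabla RW\|+\frac{\lambda p}{h_{\min}}\|V-V'\|\,\|W\|\le\frac{Cp}{h_{\min}}\|V-V'\|\,\|W\|.$$

Eq. (11) now gives the Lipschitz bound.

For (i), Eq. (12) gives $\langle LU,U\rangle\ge0$. Tadmor [20] proved that for such an operator, $\|\sum_{i=0}^3(-\Delta tL)^i/i!\|\le1$ whenever $\Delta t\|L\|\le1$.

For (ii), put $F_0=F(U)$ and $\vartheta=\Delta t\Lambda\le1$. If $F_0=0$, then $\gamma=1$ is a root by Eq. (12). Otherwise, induction over the stages gives

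$$\|F(Y_i)-F_0\|\le C\vartheta\|F_0\|,\qquad\|Y_i-U-c_i\Delta tF_0\|\le C\vartheta\Delta t\|F_0\|.$$

Let $\Phi(\gamma)$ be the left-hand side of the equation minus its right-hand side. Then $\Phi(0)=0$ and, by Eq. (12),

$$-\Phi'(0)=\Delta t\sum_ib_i\langle V(Y_i)-V(U),F(Y_i)\rangle .$$

Measure $\Phi$ in units of $\Delta t^2\|F_0\|^2$, and use Eq. (11) and $\sum_ib_ic_i=\frac12$. Up to errors $O(\vartheta)$, the number $-\Phi'(0)$ lies in $[\mu_-/2,\mu_+/2]$, and $\Phi''$ lies in $[\mu_-,\mu_+]$. For small $\vartheta$, the convex function $\Phi$ therefore has a root in the stated interval. ∎

**Remark 3.3.** A viscous term $\sum_{i,j}\partial_i(\nu_{ij}\partial_jv)$, with $\nu$ constant and positive semi-definite, is included by subtracting $\sum_{i,j}(\nu_{ij}\partial_jv_h,\partial_iRW)$ in Eq. (7). The entropy inequality persists. By Eq. (10), $\Lambda$ grows by only $C|\nu|p^2/h_{\min}^2$, whereas the DG viscous operator scales like $p^4/h_{\min}^2$.

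### 3.6 Splitting with Respect to the Stiffness Operator

Eq. (12) used exact integration. As in [11], this can be avoided by splitting the stiffness operator. Choose volume and facet cubatures with positive weights that are exact to degree $2p+2$. Neighbouring simplices share their facet nodes, which need not be volume nodes. Evaluate $H$ and the right-hand sides of the projections $P_z\eta'(u_z)$ by cubature. Since $\langle\cdot,\cdot\rangle$ is integrated exactly, $V$ is still the gradient of $H$ and Eq. (11) still holds.

On a simplex $T$, let $\bar v$ and $\bar w$ denote mean values, and set

$$f_j^*=\int_0^1\tilde f_j\big(\bar v+\tau(v-\bar v)\big)\,d\tau,\qquad B_j=\int_0^1\tau\,\tilde f_j'\big(\bar v+\tau(v-\bar v)\big)\,d\tau .$$

The matrices $B_j$ are symmetric, and

$$\tilde f_j(v)=f_j^*+B_j(v-\bar v),\qquad\partial_jf_j^*=B_j\partial_jv,\qquad f_j^*\cdot(v-\bar v)=\psi_j(v)-\psi_j(\bar v).$$

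This is Tadmor's skew-selfadjoint form [21], centred at the element mean. Replace $S$ by

$$S_h(v;w)=\sum_{T,j}\Big[(B_j(v-\bar v),\partial_jw)_{T,h}-(B_j\partial_jv,w-\bar w)_{T,h}+(f_j^*n_j,w-\bar w)_{\partial T,h}\Big],\tag{13}$$

where the subscript $h$ denotes cubature and $n$ is the outward normal. With exact integration, $S_h=S$.

**Lemma 3.4.** *The split scheme conserves $\int u_h$ and satisfies Eq. (12). On the set where $\|v_z\|_{L^\infty(\omega_z)}\le v_{\max}$ for all $z$, its right-hand side has Lipschitz constant at most $C(1+v_{\max})p/h_{\min}$.*

*Proof.* Each bracket in Eq. (13) vanishes for constant $w$, which gives conservation. For $w=v=v_h$, the two volume terms cancel at every node. The surface terms sum to $\sum_{T,j}(\psi_j(v_h)-\psi_j(\bar v_h),n_j)_{\partial T,h}$. This is zero, since $v_h$ is continuous and $\int_{\partial T}n=0$.

Now let $e=v_h-v_h'$ and $w=RW$. Lemma 3.1 gives $|\nabla v_h'|\le Cv_{\max}p/h_{\min}$. Hence, between the two states, $B_j(v-\bar v)=\tilde f_j(v)-f_j^*$ and $f_j^*$ change by at most $C(|e|+|\bar e|)$. Likewise, $B_j\partial_jv$ changes by at most $C|\nabla e|+Cv_{\max}(p/h_{\min})(|e|+|\bar e|)$. The cubatures are exact for the squares of the polynomials in these bounds. For the surface term we use

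$$\|w\|_{L^2(\partial T)}^2\le C\big(h_T^{-1}\|w\|_{L^2(T)}^2+\|w\|_{L^2(T)}\|\nabla w\|_{L^2(T)}\big),$$

and the same inequality for $e$. By Cauchy–Schwarz and Eq. (10), each of the three terms changes by at most $C(1+v_{\max})(p/h_{\min})\|V-V'\|\|W\|$. Eq. (11) concludes the proof. ∎

## 4. Orders of Accuracy

A larger time step is useful only if resolution is retained. In this section, integrals are exact. Set

$$\varepsilon=\frac{2\mathrm e\sqrt d\,h}{p},\qquad|\nabla^mw|^2=\sum_{|\alpha|=m}\frac{m!}{\alpha!}|\partial^\alpha w|^2,\qquad E_\beta(w)^2=\sum_z\Big(\frac p{h_z}\Big)^{2\beta}\|w-P_zw\|_z^2 .$$

Note that $\|RPw-w\|\le E_0(w)$ by convexity.

**Lemma 4.1.** *For $2\le m\le p+1$ and $0\le\beta\le1$, with $C$ independent of $m$,*

$$E_\beta(w)\le C\varepsilon^{m-\beta}\|\nabla^mw\|,\qquad\|\nabla(RPw-w)\|\le C\varepsilon^{m-1}\|\nabla^mw\|.$$

*Proof.* First let $w$ be defined on $[-1,1]^d$, with coefficients $\hat w_n$, $n\in\mathbb N_0^d$, in the orthonormal Legendre basis. Orthogonality of the derivatives for the weight $\prod_i(1-x_i^2)^{\alpha_i}\le1$ gives

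$$\|\partial^\alpha w\|^2\ge\sum_{n\ge\alpha}|\hat w_n|^2\prod_i\frac{(n_i+\alpha_i)!}{(n_i-\alpha_i)!}\ge\sum_n|\hat w_n|^2X_{n,\alpha}^2,\qquad X_{n,\alpha}=\alpha!\prod_i\binom{n_i}{\alpha_i}.$$

For $|n|\ge m$, Vandermonde's identity gives $\sum_{|\alpha|=m}\frac{m!}{\alpha!}X_{n,\alpha}=m!\binom{|n|}m\ge(|n|/\mathrm e)^m$. Since $\sum_{|\alpha|=m}m!/\alpha!=d^m$, Cauchy–Schwarz yields

$$\|\nabla^mw\|^2\ge\sum_{|n|\ge m}\Big(\frac{|n|}{\mathrm e\sqrt d}\Big)^{2m}|\hat w_n|^2 .$$

Let $q$ be the truncation of $w$ to $|n|\le p$. Then $\|w-q\|\le(\mathrm e\sqrt d/p)^m\|\nabla^mw\|$. On $[-\frac12,\frac12]^d$ we have $1-x_i^2\ge\frac34$, so there the squared norm of $\nabla(w-q)$ is at most $\frac83\sum_{|n|>p}|n|^2|\hat w_n|^2$.

Now scale to the cube $Q_z$ with centre $z$ and side $4h_z$. With $\varepsilon_z=\varepsilon h_z/h$, we obtain $q_z\in\mathbb P_p^N$ such that

$$\|w-q_z\|_{L^2(\omega_z)}+\varepsilon_z\|\nabla(w-q_z)\|_{L^2(\omega_z)}\le C\varepsilon_z^m\|\nabla^mw\|_{L^2(Q_z)}.$$

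By Eq. (3), every other vertex is at distance at least $2r_z$ from $z$. A point therefore lies in a bounded number of cubes with $h_z$ in any one dyadic interval, and $\sum_z(h_z/h)^2\mathbf 1_{Q_z}\le C$. As $m-\beta\ge1$, summation proves the first claim.

For the second, write $RPw-w=\sum_z\varphi_z(P_zw-q_z)+\sum_z\varphi_z(q_z-w)$. Apply Eq. (10) and $\|P_zw-q_z\|_z\le\|w-q_z\|_z$ to the first sum, and the product rule to the second. ∎

### 4.1 Nonlinear Systems

**Theorem 4.2.** *Let $u$ be a $C^2$ solution of Eq. (1) on $[0,t_f]$, let $v=\eta'(u)$, and let $U(0)=Pu(0)$. Put $N_m=\sup_t(\|\nabla^mu\|+\|\nabla^mv\|+\|\nabla^mu_t\|)$. Then, for $t\le t_f$ and $2\le m\le p+1$,*

$$\|u_h(t)-u(t)\|\le C\varepsilon^{m-1}N_m.\tag{14}$$

*The constant depends on $t_f$, $\|u\|_{W^{1,\infty}}$, $d$, $\kappa$, $\lambda$ and Eq. (2), but not on $h$, $p$ or $m$. If $\lambda>0$, then also*

$$\|u_h(t)-u(t)\|\le C_p\,h^{p+1/2}N_{p+1},\tag{15}$$

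*where $C_p$ may in addition depend on $p$.*

Eq. (15) is the classical DG order on general meshes. If $N_m\le AB^mm!$, taking $m$ proportional to $p$ in Eq. (14) gives exponential convergence on a fixed mesh.

*Proof.* Put $e^2=\sum_z\|u_z-u\|_z^2$, so that $\|u_h-u\|\le e$. The relative entropy

$$\mathcal E=\sum_z\int\varphi_z\big[\eta(u_z)-\eta(u)-v\cdot(u_z-u)\big]=H(U)-\int\eta(u)-(v,u_h-u)$$

is equivalent to $e^2$. Introduce

$$\Xi=(\xi_z)=V-Pv,\qquad\zeta=RPv-v,\qquad\delta=v_h-v=R\Xi+\zeta .$$

Since $\xi_z=P_z(\eta'(u_z)-v)$, we have $\|\Xi\|\le\mu_+e$ and $\|\delta\|\le\mu_+e+E_0(v)$. Using Eq. (12), Eq. (7) with $W=Pv$, and $(v,u_t)=\frac d{dt}\int\eta(u)=0$, we obtain

$$\mathcal E'=-D(V,\Xi)-S(v_h;v+\zeta)-(v_t,u_h-u).$$

Write $\Delta_j=\tilde f_j(v_h)-\tilde f_j(v)=\tilde f_j'(v)\delta+\rho_j$, where $|\rho_j|\le C|\delta|^2$. Eq. (1) gives $S(v;v+\zeta)=(u_t,\zeta)$. By symmetry of $\tilde f_j'$, it also gives $\sum_j(\tilde f_j'(v)\delta,\partial_jv)=-(u_t,\delta)$. Hence

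$$\mathcal E'=-D(V,\Xi)+\big[(u_t,R\Xi)-(v_t,u_h-u)\big]-\sum_j(\rho_j,\partial_jv)+I,\qquad I=-\sum_j(\Delta_j,\partial_j\zeta).$$

Since $v_t=\eta''(u)u_t$, the bracket equals

$$\sum_z\big(P_zu_t-u_t,\eta'(u_z)-v\big)_z+\sum_z\big(u_t,\eta'(u_z)-v-\eta''(u)(u_z-u)\big)_z ,$$

which is at most $\mu_+E_0(u_t)\,e+Ce^2$. Next, $-D(V,\Xi)\le-\frac12D(\Xi,\Xi)+\frac12D(Pv,Pv)$, and Eq. (6) gives $D(Pv,Pv)\le CE_{1/2}(v)^2$. Collecting terms,

$$\mathcal E'+\tfrac12D(\Xi,\Xi)\le C\big(e^2+E_0(u_t)^2+E_0(v)^2+E_{1/2}(v)^2\big)+I.\tag{16}$$

We have $|I|\le C\|\delta\|\|\nabla\zeta\|$ and $e(0)=E_0(u(0))$. Lemma 4.1 and Gronwall's inequality now prove Eq. (14).

To prove Eq. (15), we estimate $I$ more carefully. Each $P_z$ reproduces constants, and $\varphi_z\ge\frac12$ on the ball of radius $r_z$ about $z$. Scaling and equivalence of norms on $\mathbb P_p$ therefore give $\|\nabla\zeta\|_\infty\le C_p\|\nabla v\|_\infty$. The terms $(\rho_j,\partial_j\zeta)$ are thus at most $C_p\|\delta\|^2$.

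In the remaining terms, insert $\delta=R\Xi+\zeta$ and integrate by parts, using the symmetry of $\tilde f_j'$. This gives

$$I\le C_p\big(e^2+E_0(v)^2\big)+\sum_j(\tilde f_j'(v)\,\partial_jR\Xi,\zeta).$$

Now $\zeta=\sum_z\varphi_z(P_zv-v)$, and $P_zv-v$ is $(\cdot,\cdot)_z$-orthogonal to the polynomial $\tilde f_j'(v(z))\partial_j\xi_z$. The last sum therefore equals

$$\sum_{z,j}\Big(\tilde f_j'(v)\,\partial_j(R\Xi-\xi_z)+\big[\tilde f_j'(v)-\tilde f_j'(v(z))\big]\partial_j\xi_z,\;P_zv-v\Big)_z .$$

The square bracket is $O(h_z)$. On each simplex, apply the usual inverse inequality for degree $p+1$ with weight $\varphi_z$. Since $\lambda>0$, the sum is bounded by

$$C_p\,D(\Xi,\Xi)^{1/2}E_{1/2}(v)+C_p\|\Xi\|E_0(v).$$

The factor $D(\Xi,\Xi)^{1/2}$ is absorbed by the left-hand side of Eq. (16). Lemma 4.1 with $m=p+1$ and Gronwall's inequality give Eq. (15). ∎

### 4.2 The Linear Case

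Let $\mathcal A=\sum_jA_j\partial_j$. For any smooth $w$,

$$\langle LPw-P\mathcal Aw,W\rangle=(\mathcal A(RPw-w),RW)+D(Pw,W).$$

By Eq. (6), the last term is at most $CE_1(w)\|W\|$. Lemma 4.1 thus gives $\|LPw-P\mathcal Aw\|\le C\varepsilon^{m-1}\|\nabla^mw\|$. The operator $e^{-tL}$ is a contraction and $\|\nabla^mu(t)\|$ is constant, so for all $t\ge0$,

$$\|u_h(t)-u(t)\|\le C\,(1+t/\varepsilon)\,\varepsilon^m\|\nabla^mu(0)\|.\tag{17}$$

The same consistency bound covers the fully discrete scheme of Theorem 3.2(i). Indeed,

$$L^iP-P\mathcal A^i=\sum_{l<i}L^{i-1-l}(LP-P\mathcal A)\mathcal A^l,\qquad\|\Delta tL\|\le1.$$

The error in one step is therefore at most $C\Delta t\,\varepsilon^{m-1}\|\nabla^mu(0)\|_{H^2}+C\Delta t^4\|\nabla^4u(0)\|$, and these errors add without amplification.

**Remark 4.3.** The growth $p/h$ is optimal. For $u_t+u_x=0$, take a plane wave with wavenumber between $1/(4\varepsilon)$ and $1/(2\varepsilon)$. It changes sign at some time $t\le4\pi\varepsilon$. For large $m$, Eq. (17) forces $\|U(t)-U(0)\|\ge\|u(0)\|$. Since $\|U(t)-U(0)\|\le t\|L\|\|u(0)\|$, we obtain $\|L\|\ge1/(4\pi\varepsilon)$.

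## 5. Inflow Boundaries

On a polyhedral domain, Lemma 3.1 still holds at every interior vertex, and the corresponding hat functions vanish on the boundary. Consider the linear case with weakly imposed boundary conditions. If either $U$ or $W$ is supported on interior vertices, the boundary terms vanish and the derivative can be placed on that factor. Hence only the block of $L$ that couples boundary vertices to one another can exceed $Cp/h_{\min}$.

We now show that this remaining stiffness is not a defect of the construction. The result is similar in spirit to the impossibility theorem of Platte, Trefethen and Kuijlaars [22] for equispaced samples. Consider

$$u_t+u_x=0\quad(0<x<1),\qquad u(0,t)=g(t),\qquad u(x,0)=0 .$$

For $t\le1$, we have $\|\partial_x^mu(t)\|=\|g^{(m)}\|_{L^2(0,t)}$ whenever the first $m$ Taylor coefficients of $g$ vanish at $0$. We allow any linear scheme

$$U'=-LU+b\,g(t),\qquad U(0)=0,\qquad u_h=RU,$$

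in any finite-dimensional normed space, with $\|RU\|_{L^2(0,1)}\le\|U\|$. No locality or polynomial structure is assumed.

**Theorem 5.1.** *Let $\varepsilon>0$, $m\ge1$, $C_s\ge1$ and $C_a>0$. Suppose that, for $0\le t\le1$, the scheme is stable,*

$$\|U(t)\|\le C_s\|g\|_{L^2(0,t)}\quad\text{for all }g,\tag{18}$$

*and satisfies the analogue of Eq. (17),*

$$\|u_h(t)-u(t)\|\le C_a(1+t/\varepsilon)\,\varepsilon^m\|g^{(m)}\|_{L^2(0,t)},\tag{19}$$

*for all smooth $g$ with $g(0)=\dots=g^{(m-1)}(0)=0$. If $100m\varepsilon\le1$ and $C_a(1+100m)2^{-m}\le\frac12$, then*

$$\Lambda:=\max(1,\|L\|)\ge10^{-4}\,C_s^{-2}\,\frac m\varepsilon .$$

With $m=p+1$ and $\varepsilon$ proportional to $h/p$, this reads $\Lambda\ge cp^2/h$, which is the order of the upwind DG operator.

*Proof.* We first bound $b$. Take $g=1$ and $\tau=1/(2\Lambda)$. Then

$$\|U(\tau)-\tau b\|\le\|b\|\int_0^\tau(e^{\Lambda t}-1)\,dt\le0.3\,\tau\|b\| ,$$

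so Eq. (18) gives $\|b\|\le3C_s\sqrt\Lambda$.

Next we choose the data. The span of $y^{m+1},\dots,y^{2m}$ has an $L^2(0,1)$-orthogonal basis, the Müntz–Legendre polynomials [23], with value $1$ at $y=1$ and squared norms $1/(2j+1)$ for $j=m+1,\dots,2m$. It therefore contains a polynomial $\pi$ with $\|\pi\|=1$ and $\pi(1)^2=\sum_j(2j+1)\ge3m^2$. Put

$$t_0=100m\varepsilon,\qquad g(t)=t_0^{-1/2}\pi(t/t_0),\qquad G=|g(t_0)| .$$

With norms taken on $(0,t_0)$, we have

$$\|g\|=1,\qquad G^2\ge3m^2/t_0,\qquad G^2=2\int_0^{t_0}gg'\le2\|g'\|.$$

We claim that the scheme resolves $g'$. Laplace's integral bounds the Legendre polynomial of degree $i$ by $7^i$ on the complex disc of radius $3$. Expanding $\pi'$, whose degree is below $2m$, gives $|\pi'|\le2m\,7^{2m-1}\|\pi'\|$ at all complex points within distance $1$ of $[0,1]$. By Cauchy's estimate and $2m\cdot m!\le7m^m$, we get $\|\pi^{(m+1)}\|\le(49m)^m\|\pi'\|$. After scaling,

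$$\varepsilon^m\|g^{(m+1)}\|\le2^{-m}\|g'\|.$$

Since $g(0)=0$, the derivative $U'$ is the numerical solution for the data $g'$. These data are admissible in Eq. (19), and the corresponding exact solution has norm $\|g'\|$ at time $t_0$. Hence $\|RU'(t_0)\|\ge\frac12\|g'\|$. The differential equation and Eq. (18) then give

$$\tfrac14G^2\le\tfrac12\|g'\|\le\|U'(t_0)\|\le C_s\Lambda+3C_s\sqrt\Lambda\,G .$$

If $\Lambda\le G^2/(200C_s^2)$, the right-hand side is below $0.22\,G^2$, which is a contradiction. Therefore $\Lambda>3m^2/(200C_s^2t_0)$, and the claim follows. ∎

**Remark 5.2.** The theorem concerns semi-discretizations driven by the current value of $g$. It does not rule out large steps obtained from derivatives of $g$, from implicit solves, or from local time stepping at the boundary.

## 6. Conclusion

This paper constructed explicit, conservative and entropy stable schemes whose stiffness grows like $p/h$ on arbitrary shape-regular simplicial meshes of a periodic domain. The filter of nonlinearly stable FR was moved from elements to vertex patches, where the inverse inequality is linear in the degree. The schemes retain order $p+\frac12$ and exponential convergence, and the growth $p/h$ is optimal. At an inflow boundary, stability and the same accuracy force a linear semi-discretization to grow like $p^2/h$. The error estimates assume smooth solutions and exact integration, and they are fully discrete only in the linear case. The degree at which the larger step outweighs the constants remains to be measured.
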